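\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{$C^*$-simplicity of simple groups with a common Cayley graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider groups that act simply transitively on a lamplighter graph, and decide their $C^*$-simplicity by means of fixators of half-trees. This leads to two finitely generated simple groups with isomorphic Cayley graphs, exactly one of which is $C^*$-simple. Hence $C^*$-simplicity is invariant neither under quasi-isometry nor under measure equivalence, even among groups with the unique trace property.
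\end{abstract}

\maketitle

\section{Introduction}

The left regular representation of a discrete group generates its reduced $C^*$-algebra, and the group is called \emph{$C^*$-simple} if this algebra is simple. The first examples were the free groups treated by Powers \cite{powers}, and the work of the next three decades is surveyed in \cite{harpe}. A $C^*$-simple group has trivial amenable radical. Kalantar and Kennedy characterized $C^*$-simplicity through the action on the Furstenberg boundary \cite{kk}. Together with Breuillard and Ozawa they then showed that triviality of the amenable radical amounts to the \emph{unique trace property}, that is, uniqueness of the tracial state on the reduced $C^*$-algebra \cite{bkko}. Le~Boudec proved that the two properties differ \cite{lb17}.

Amenability of a finitely generated group can be read off any of its Cayley graphs, and one may ask how far this is true of $C^*$-simplicity. Finite normal subgroups are an obvious obstacle. Less obviously, Hughes \cite{hughes} showed that certain lattices quasi-isometric to $\Z^n\times\mathbb F_2$, among them groups of Leary and Minasyan \cite{lm}, are $C^*$-simple. In both cases it is the amenable radical that changes. Le~Boudec \cite{lb21} found simple groups sharing a Cayley graph with a wreath product, but neither of his two groups is $C^*$-simple. These examples leave the following problem, which to our knowledge has remained open: \emph{is $C^*$-simplicity a quasi-isometry invariant of finitely generated groups with the unique trace property?} Conditions involving the word metric can close the gap between the two properties \cite{agkp}. For instance, they agree for groups with rapid decay \cite{bgk}.

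\medskip

We answer the question negatively, even for simple groups with the same Cayley graph. Theorem~\ref{main} gives one graph that is a Cayley graph of a non-$C^*$-simple simple group, and also of continuum many $C^*$-simple simple groups. The examples are not finitely presented, and we do not settle the finitely presented case.

Our guide is the principle used by Bryder, Ivanov, and Omland \cite{bio} for HNN extensions. When the fixators of half-trees (their ``quasi-kernels'') are amenable, $C^*$-simplicity depends only on whether these fixators are trivial. We recall this in Section~\ref{prelim}. The rest of the paper shows how to remove the fixators without changing the Cayley graph.

In Section~\ref{groups} we attach a group $\Gamma_A$ to suitable sets $A$ of vertices of a tree. All these groups act simply transitively on one lamplighter graph, and Theorem~\ref{criterion} turns their $C^*$-simplicity into a linear condition on $A$. Letting tree automorphisms act on lamps through their local actions is Le~Boudec's idea \cite{lb21}, and corresponds to finite $A$. The new ingredient is a family of equivalence relations on the tree that allows $A$ to meet every half-tree. Section~\ref{stages} treats intermediate groups, which still have non-trivial fixators and therefore have few normal subgroups. In Section~\ref{limit} we pass to a limit, retaining finitely many relations at a time as is customary in the space of marked groups. The fixators disappear in the limit, while the control of normal subgroups survives. One combinatorial lemma is proved in Appendix~\ref{app}.

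\section{Preliminaries on half-trees and $C^*$-simplicity}\label{prelim}

Let $T$ be a tree with vertex set $V$, in which all degrees are at least three and possibly infinite. A \emph{half-tree} is the vertex set of one of the two components left after deleting an edge. Its \emph{fixator} in a group acting on $T$ consists of the elements fixing each of its vertices. An action is \emph{minimal} if there is no proper invariant subtree, and \emph{strongly hyperbolic} if there are two hyperbolic elements with no common fixed end. For Powers groups, which are $C^*$-simple, we refer to \cite{harpe}.

The following is contained in \cite[Proposition~3.8 and Theorem~3.9]{bio}, and builds on \cite{hp,lb17,lbmb}.

\begin{theorem}\label{fixators}
Let $\Gamma$ act minimally and strongly hyperbolically on a tree, and suppose that the fixator $K$ of some half-tree is amenable. Then $\Gamma$ is $C^*$-simple if and only if $K$ is trivial, in which case $\Gamma$ is a Powers group.
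\end{theorem}

A group $F\leq\operatorname{Aut}(T)$ is \emph{compressing} if for all half-trees $h,h'$ there is $x\in F$ with $xh\subseteq h'$. An automorphism $\lambda$ \emph{displaces} $h$ if $\lambda h\cap h=\emptyset$. We need a form of a classical commutator argument; compare \cite{tits}.

\begin{lemma}\label{displace}
Let $\Lambda,\Lambda'\leq\operatorname{Aut}(T)$ be non-trivial and normalized by a compressing group $F$.
\begin{itemize}
\item[(i)] Every half-tree is displaced by an element of $\Lambda$.
\item[(ii)] If each of $\alpha,\beta\in\operatorname{Aut}(T)$ fixes a half-tree pointwise, then $\alpha$ commutes with a $\Lambda$-conjugate of $\beta$.
\item[(iii)] $\Lambda$ and $\Lambda'$ do not commute.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Take $\lambda\in\Lambda$ and $v\in V$ with $\lambda v\neq v$. Choose an edge at $v$ such that neither it nor its image under $\lambda$ lies on the geodesic between $v$ and $\lambda v$. Then $\lambda$ displaces the half-tree $h_0$ beyond this edge. If $x\in F$ and $xh\subseteq h_0$, then $x^{-1}\lambda x$ displaces $h$.

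(ii): The supports of $\alpha$ and $\beta$ lie in half-trees $h$ and $h'$, and it suffices to find $\lambda\in\Lambda$ with $h\cap\lambda h'=\emptyset$. Two half-trees are disjoint, are nested, or cover $V$. If they are nested, displace the larger one. If they cover $V$, an element displacing $h'$ moves it into $h$, which returns us to the nested case.

(iii): Choose half-trees with $V\setminus h\subsetneq h'$, and let $v\in h\cap h'$. Let $\lambda\in\Lambda$ displace $h'$ and let $\mu\in\Lambda'$ displace $h$. Then $\lambda\mu v\in h$, whereas $\mu\lambda v\notin h$.
\end{proof}

\section{Groups acting on a lamplighter graph}\label{groups}

\subsection{The tree and the graph}
Put
\[
Q=\langle a,b\mid a^3=b^3=1\rangle,\qquad D=\{a^{\pm1},b^{\pm1}\},
\]
and let $\theta$ be the automorphism of $Q$ that inverts $a$ and $b$. The group $Q$ is infinite and residually finite, $\theta(D)=D$, and $D\subseteq D^2$. Let $F=Q^0*Q^1$ be the free product of two copies of $Q$, and let $S\subseteq F$ be the union of the two copies of $D$.

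From now on $T$ is the Bass-Serre tree of $F$. Its set of unoriented edges is $E=F$, and the edge $x$ joins the vertices $xQ^0$ and $xQ^1$, of \emph{types} $0$ and $1$. We write $o$ for the edge $1$, and $v_0,v_1$ for its endpoints. The action of $F$ is simply transitive on $E$, minimal, and strongly hyperbolic. There are two orbits of half-trees, and every half-tree contains members of both, so $F$ is compressing.

For edges $x,y$ at a common vertex, the \emph{turn} $\tau(x,y)=x^{-1}y$ is regarded as an element of $Q$. A geodesic has a non-trivial turn at each interior vertex, and its \emph{$i$th turn} is the one at distance $i$ from its origin. The \emph{path from $v$ to $x$}, for $v\in V$ and $x\in E$, is the geodesic that starts at $v$ and has $x$ as its last edge. We denote the turns of the path from $v$ to $o$ by $\tau_1(v),\dots,\tau_{|v|}(v)$. Thus $|v|$ is the distance from $v$ to $\{v_0,v_1\}$.

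Let $G$ be the group of type-preserving automorphisms $g$ of $T$ that have, at each vertex $v$, a \emph{sign} $\sigma(g,v)\in\Z_2=\Z/2\Z$ satisfying
\[
\tau(g(x),g(y))=\theta^{\sigma(g,v)}(\tau(x,y))\quad\text{for all edges $x,y$ at $v$.}
\]
This is a group with prescribed local actions in the spirit of \cite{bm}. Proceeding outwards from an edge, one vertex at a time, gives two facts.
\begin{itemize}
\item[(G1)] Given $x,y\in E$ and $\varepsilon\colon V\to\Z_2$, there is a unique $g\in G$ with $g(x)=y$ and $\sigma(g,\cdot)=\varepsilon$.
\item[(G2)] If two elements of $G$ agree on an edge, and have the same signs on a subtree containing one of its endpoints, then they agree on all edges meeting that subtree.
\end{itemize}
In particular, $F$ consists of the elements all of whose signs vanish. We have
\begin{equation}\label{cocycle}
\sigma(gg',v)=\sigma(g,g'v)+\sigma(g',v),
\end{equation}
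so the functions $c(g)=\sigma(g^{-1},\cdot)$ satisfy $c(gg')=c(g)+g\cdot c(g')$. The stabilizer $G_o$ can change the turns of a vertex only by applying $\theta$ to some of them. Hence it has finite orbits on $V$ and on $E$.

Let $M$ be the group of finitely supported functions $E\to\Z_2$. The \emph{lamplighter graph} $Y$ has vertex set $M\times E$, and the neighbours of $(f,x)$ are $(f+\delta_x,x)$ and the vertices $(f,xd)$ for $d\in S$. It is a Cayley graph of $\Z_2\wr F$. Since $\theta(D)=D$, the group $M\rtimes G$ acts on $Y$ by the automorphisms
\[
(f,g)\cdot(f',x)=(f+g\cdot f',\,g(x)).
\]
Let $M^+\leq M$ consist of the functions whose support has even size. We make $M^+\times E$ into a graph $Y^+$ by joining distinct vertices whose distance in $Y$ is at most three.

\subsection{Chains of normal subgroups}
A \emph{chain} is a sequence $\cN=(N_1\supseteq N_2\supseteq\cdots)$ of $\theta$-invariant normal subgroups of $Q$. For a vertex $z=xQ^i$, view $N_k$ inside $Q^i$ and put $N_k(z)=xN_kx^{-1}$. This subgroup of the stabilizer $F_z$ does not depend on the choice of $x$. A \emph{move about $z$} replaces a vertex $v\neq z$ by
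\[
tv,\qquad\text{where }t\in N_k(z)\text{ and }k=\operatorname{dist}(z,v).
\]
The moves generate an equivalence relation $\sim$ on $V$, whose classes we call \emph{$\cN$-classes}. Set
\[
G_\cN=\{g\in G\mid \sigma(g,\cdot)\text{ is constant on $\cN$-classes}\},\qquad U_\cN=G_\cN\cap G_o.
\]

\begin{lemma}\label{mirror}
Let $g\in G_\cN$, $z\in V$ and $k\geq1$. For $t\in N_k(z)$ there is a unique $t'\in F$ that agrees with $gtg^{-1}$ on the edges at $gz$. The map $t\mapsto t'$ is a bijection $N_k(z)\to N_k(gz)$, and
\[
gtv=t'gv\quad\text{whenever }\operatorname{dist}(z,v)\leq k.
\]
Consequently $G_\cN$ permutes the $\cN$-classes and is a group containing $F$.
\end{lemma}

\begin{proof}
Let $x$ be an edge at $z$, put $y=g(x)$, and write $t=xqx^{-1}$. Then $t'=y\,\theta^{\sigma(g,z)}(q)\,y^{-1}$, which gives the bijection. Since the chain decreases, $tv\sim v$ for all $v$ within distance $k$ of $z$. For such $v$,
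\[
\sigma(gt,v)=\sigma(g,tv)=\sigma(g,v)=\sigma(t'g,v).
\]
As $gt$ and $t'g$ agree on $x$, the formula follows from (G2). Thus $g$ carries the moves of $v$ about $z$ bijectively to the moves of $gv$ about $gz$, so it permutes the classes. By \eqref{cocycle}, $G_\cN$ is then closed under products and inverses.
\end{proof}

The next lemma is our means of telling classes apart. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{turns}
If $v\sim v'$ and $v\neq v'$, then for some $i$ the $i$th turn of the geodesic from $v$ to $v'$ belongs to $N_i$.
\end{lemma}

\subsection{Patterns and their groups}
A set $A\subseteq V$ is a \emph{pattern} if, for some chain $\cN$, it is a $U_\cN$-invariant union of $\cN$-classes. Let $m_A\colon M\to\Z_2^V$ be the linear map with $m_A(\delta_x)=1_{xA}$, and define
\[
\Gamma_A=\{(f,g)\in M\rtimes G\mid c(g)=m_A(f)\},\qquad
\Gamma_A^+=\Gamma_A\cap(M^+\rtimes G).
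\]
We identify $F$ with $\{0\}\times F\subseteq\Gamma_A^+$, and let $(f,g)$ act on $T$ through $g$. Put $s=s_A=(\delta_o,\varphi_A)$, where $\varphi_A\in G_o$ is determined by $c(\varphi_A)=1_A$.

\begin{proposition}\label{cayley}
Let $A$ be a pattern.
\begin{itemize}
\item[(i)] $\Gamma_A$ is a group acting simply transitively on the vertices of $Y$, which is its Cayley graph with respect to $S\cup\{s\}$. Moreover, $s^2=1$.
\item[(ii)] $\Gamma_A^+$ has index two, is generated by $S\cup sSs$, and has $Y^+$ as a Cayley graph.
\item[(iii)] The action of $\Gamma_A$ on $T$ has kernel $\ker m_A$ and locally finite edge stabilizers.
\end{itemize}
\end{proposition}

\begin{proof}
(i): If $g\in G_\cN$ and $y=g(x)$, then $y^{-1}gx\in U_\cN$, so $gxA=yA$. Hence $m_A$ is $G_\cN$-equivariant. The functions $m_A(f)$ are constant on classes, so $(f,g)\in\Gamma_A$ implies $g\in G_\cN$. The cocycle identity for $c$ now shows that $\Gamma_A$ is a subgroup. By (G1), for each $(f,x)$ there is exactly one $g$ with $c(g)=m_A(f)$ and $g(o)=x$, which is simple transitivity. The elements sending $(0,o)$ to a neighbour are those of $S\cup\{s\}$, and $s^2$ fixes $(0,o)$.

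(ii): The parity of the support of $f$ defines a homomorphism onto $\Z_2$ that kills $S$ but not $s$. Its kernel $\Gamma_A^+$ is therefore generated by $S\cup sSs$. It acts simply transitively on the vertices of $Y^+$, which is its Cayley graph with respect to its non-trivial elements of length at most three in $\Gamma_A$.

(iii): We have $(f,1)\in\Gamma_A$ exactly when $m_A(f)=0$. For a finite $G_o$-invariant set $Z\subseteq E$, the elements $(f,g)\in\Gamma_A$ with $g\in G_o$ and $f$ supported in $Z$ form a group of order $2^{|Z|}$. The stabilizer of $o$ is the directed union of these groups.
\end{proof}

\begin{theorem}\label{criterion}
For a pattern $A$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma_A^+$ is $C^*$-simple;
\item[(ii)] $\Gamma_A^+$ is a Powers group;
\item[(iii)] all half-trees have trivial fixator in $\Gamma_A^+$;
\item[(iv)] there is no non-zero $f\in M^+$ such that $m_A(f)$ vanishes on a half-tree.
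\end{itemize}
\end{theorem}

\begin{proof}
The action of $\Gamma_A^+$ is minimal and strongly hyperbolic because that of $F$ is. Fixators of half-trees are locally finite by Proposition~\ref{cayley}, so Theorem~\ref{fixators} gives the equivalence of (i), (ii), and (iii).

(iii) $\Longrightarrow$ (iv): Suppose that $f\in M^+$ and that $m_A(f)$ vanishes on a half-tree $h$. By (G1) there is $g$ with $c(g)=m_A(f)$ that fixes an edge in $h$. By (G2), $g^{-1}$ fixes $h$ pointwise. Hence $(f,g)$ is trivial, and $f=0$.

(iv) $\Longrightarrow$ (iii): If $(f,g)\in\Gamma_A^+$ fixes a half-tree pointwise, then $m_A(f)=c(g)$ vanishes on a smaller half-tree. So $f=0$, and $g$ is an element of $F$ that fixes an edge.
\end{proof}

\begin{remark}
Condition (iv) fails whenever $A$ is invariant under all of $G_o$. Indeed, if $g\in G$ fixes a half-tree $h$ pointwise and moves an edge $x$, then $m_A(\delta_x+\delta_{g(x)})$ vanishes on $h$. This is why we pass from $G$ to the smaller groups $G_\cN$.
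\end{remark}

For a word $w$ in the alphabet $S\cup\{s\}$, let $w_A$ denote its value in $\Gamma_A$.

\begin{lemma}\label{continuity}
Given a pattern $A$ and a word $w$, there is a finite set $B\subseteq V$ such that $w_{A'}\cdot(0,o)=w_A\cdot(0,o)$ for every pattern $A'$ with $A'\cap B=A\cap B$.
\end{lemma}

\begin{proof}
The action of $S$ on $Y$ does not depend on $A$. Applying $s_A$ to a given vertex of $Y$ involves the values of $\varphi_A$ on finitely many edges. By (G2) these are determined by finitely many signs of $\varphi_A$. Since $\varphi_A^2=1$, its sign function is $1_A$. Now use induction on the length of $w$.
\end{proof}

\begin{lemma}\label{simple}
If $m_A$ is injective and every non-trivial normal subgroup of $\Gamma_A$ contains $S$, then $\Gamma_A^+$ is simple.
\end{lemma}

\begin{proof}
The action on $T$ is faithful. Let $\Lambda$ be a non-trivial normal subgroup of $\Gamma_A^+$. Then $s\Lambda s$ is another one, and the two do not commute by Lemma~\ref{displace}~(iii). So $\Lambda\cap s\Lambda s$ is a non-trivial normal subgroup of $\Gamma_A$. It contains $S\cup sSs$, whence $\Lambda=\Gamma_A^+$.
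\end{proof}

\section{Patterns of finite length}\label{stages}

Call a vertex $v$ \emph{plain} if all the turns $\tau_i(v)$ belong to $D$.

\begin{definition}
A \emph{stage of length $n\geq0$} is a pair $(\cN,W)$, where $\cN$ is a chain in which $N_1,\dots,N_n$ have finite index and $N_{n+1}$ is trivial, and $W\subseteq V$ is a finite $U_\cN$-invariant set, such that:
\begin{itemize}
\item[(S1)] $N_1\cap D^2=\{1\}$;
\item[(S2)] the plain vertices in $W$ are exactly $v_0$ and $v_1$;
\item[(S3)] $N_i\cap\tau_i(w)(D\cup\{1\})\subseteq\{1\}$ for all $w\in W$ and $1\leq i\leq|w|$.
\end{itemize}
The \emph{pattern of the stage} is the union of the $\cN$-classes that meet $W$. A stage $(\cN',W')$ \emph{extends} $(\cN,W)$ if $N_i'=N_i$ for $i\leq n$ and $W'\supseteq W$.
\end{definition}

The pattern of a stage is indeed a pattern by Lemma~\ref{mirror}, and it can only grow under extension. The trivial chain together with $A_0=\{v_0,v_1\}$ is a stage of length $0$, with pattern $A_0$.

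\begin{lemma}\label{avoid}
Let $A$ be the pattern of a stage. The only plain vertices in $A$ are $v_0$ and $v_1$. If $u$ is plain and $|u|$ is large enough, then $A$ is disjoint from the half-tree $h_u$ of vertices whose path to $o$ contains $u$.
\end{lemma}

\begin{proof}
Let the stage $(\cN,W)$ have length $n$, and put $r=\max_{w\in W}|w|$. Let $u\neq v_0,v_1$ be plain. Assume either that $v=u$, or that $|u|>r+n$ and $v\in h_u$. In both cases $v\notin W$.

For $w\in W$, the geodesic from $w$ to $v$ first follows the path from $w$ to $o$, and then moves away from $o$; either part may be empty. In the first part its $i$th turn is $\tau_i(w)$. If it branches off at its $i$th turn, that turn lies in $\tau_i(w)D$. The later turns lie in $D$ until $u$ is reached. If it continues past $u$, the remaining turns have index greater than $n$. All turns are non-trivial, so by (S1) and (S3) the $i$th turn never lies in $N_i$. Lemma~\ref{turns} gives $v\not\sim w$.
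\end{proof}

Primes on the groups $\Gamma_A$ denote derived subgroups.

\begin{proposition}\label{normal}
Let $A$ be the pattern of a stage. Then $\Gamma_A'=\Gamma_A^+$. If a normal subgroup $\Lambda$ of $\Gamma_A$ acts non-trivially on $T$, then
\[
\Gamma_A'\subseteq\Lambda\cdot\ker m_A\qquad\text{and}\qquad\Gamma_A''\subseteq\Lambda.
\]
\end{proposition}

\begin{proof}
Fix $d\in S$. Since $v_0,v_1\in A$, the element $s_j=d^jsd^{-j}$ has first coordinate $\delta_{d^j}$ and sends the edge $d^k$ to $d^{2j-k}$. Both $s_2s_1$ and $s_0s_1d$ therefore send $(0,o)$ to $(\delta_o+\delta_{d^2},d^2)$, so they are equal. Thus $d\in\Gamma_A'$, and $\Gamma_A'=\Gamma_A^+$ by Proposition~\ref{cayley}~(ii).

Next choose a plain vertex $u$, with $|u|$ large, whose path to $o$ contains the edge $d$. The automorphisms $\varphi_A$ and $d$ both send this edge to $d^{-1}=d^2$. By Lemma~\ref{avoid}, the signs of both vanish on $h_u$ and at all vertices of that path other than $v_0,v_1$. By (G2), $d^{-1}s$ fixes $h_u$ pointwise.

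The elements $d^{-1}s$, for $d\in S$, generate $\Gamma_A$, because $(ds)(d^{-1}s)^{-1}=d^{-1}$. By Lemma~\ref{displace}~(ii), any two of them commute modulo $\Lambda\cdot\ker m_A$. This is the first inclusion. The second follows since $\ker m_A$ is abelian.
\end{proof}

For the initial stage we obtain a variant of Le~Boudec's examples \cite{lb17,lb21}.

\begin{corollary}\label{first}
The group $\Gamma_{A_0}^+$ is simple and is not $C^*$-simple.
\end{corollary}

\begin{proof}
The function $m_{A_0}(f)$ counts, modulo $2$, the edges of the support of $f$ at each vertex. A finite non-empty set of edges has a leaf, so $m_{A_0}$ is injective. Simplicity follows from Proposition~\ref{normal} and Lemma~\ref{simple}. Every $m_{A_0}(f)$ has finite support, so condition (iv) of Theorem~\ref{criterion} fails.
\end{proof}

\section{A $C^*$-simple simple group with the same Cayley graph}\label{limit}

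We need two ways of extending a stage without changing its pattern on a given finite set. The first enlarges the classes. The second removes a prescribed element from $\ker m_A$.

\begin{lemma}\label{lengthen}
Let $(\cN,W)$ be a stage of length $n$ with pattern $A$, and let $B\subseteq V$ be finite. There is an extension $(\cN',W)$ of length $n+1$ whose pattern $A'$ satisfies $A'\cap B=A\cap B$.
\end{lemma}

\begin{proof}
Put $N_0=Q$. By residual finiteness, $N_n$ contains a $\theta$-invariant normal subgroup $N'_{n+1}$ of finite index in $Q$ that misses any prescribed finite subset of $Q\setminus\{1\}$. Missing a suitable finite set preserves (S1) and (S3). The set $W$ remains invariant because $U_{\cN'}\subseteq U_\cN$.

Write $\sim'$ for the new equivalence relation. We claim that for all $v,v'\in V$ there is a finite set $\Sigma(v,v')\subseteq Q\setminus\{1\}$ such that $v\sim'v'$ implies $v\sim v'$, provided that $N'_{n+1}$ misses $\Sigma(v,v')$. Applying this to all pairs in $W\times B$ will finish the proof.

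We use induction on the distance, the case $v=v'$ being trivial. Suppose that $i\leq n$ and that the $i$th turn $\tau(x,y)$ of the geodesic from $v$ to $v'$ lies in $N_i$. Then $u_i=yx^{-1}v$ arises from $v$ by an $\cN$-move, and is closer to $v'$. Let $\Sigma(v,v')$ consist of all turns of the geodesic together with the sets $\Sigma(u_i,v')$ for these $i$. If $v\sim'v'$, Lemma~\ref{turns} for $\cN'$ provides an index $i$, and $i\leq n$ because $N'_{n+1}$ contains none of the turns. Then $u_i\sim'v'$, so $v\sim u_i\sim v'$ by induction.
\end{proof}

\begin{lemma}\label{separate}
Let $A$ be the pattern of a stage, let $B\subseteq V$ be finite, and let $0\neq f\in M$. The stage has an extension whose pattern $A'$ satisfies
\[
A'\cap B=A\cap B,\qquad A'\neq A,\qquad m_{A'}(f)\neq0.
\]
\end{lemma}

\begin{proof}
After translating $f$ by an element of $F$, we may assume that its support $X$ contains $o$. Choose a vertex $z$ outside the subtree spanned by $X$, and let $e$ be the edge at $z$ pointing towards $X$. By Lemma~\ref{lengthen}, we may assume that both endpoints of $o$ lie within distance $n$ of $z$, where $n$ is the length of the stage $(\cN,W)$.

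Put $B'=B\cup\bigcup_{x\in X}xW$. Let $r$ bound the numbers $|v|$ for $v\in B'$, as well as the diameter of the subtree spanned by $X$. Fix $L>n+r$ and $1\neq t\in N_n(z)$. The geodesic from $z$ through the edge $t(o)$ begins with $t(e)\neq e$. Prolong it past $t(o)$ by $L$ edges, using turns in $D$, and call its endpoint $p$. Set
\[
W'=W\cup U_\cN\,p.
\]
The first $L$ turns of the path from $p$ to $o$ lie in $D$. Its turn at $z$ lies in $N_n$, hence outside $D$. So every vertex of the finite set $U_\cN p$ has its first $L$ turns in $D$ and is not plain. It follows that $(\cN,W')$ is a stage. Let $A'$ be its pattern.

\medskip
\emph{Claim 1. No vertex of $U_\cN p$ is equivalent to a vertex of $B'$.}

As $L>n+r$, the geodesic from such a vertex to a vertex of $B'$ starts with $n+1$ edges of the path to $o$. Its first $n$ turns thus lie in $D$, and the claim follows from (S1) and Lemma~\ref{turns}.

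\medskip
\emph{Claim 2. If $g\in G_\cN$, $g(o)\in X$ and $gp\sim p$, then $g(o)=o$.}

Put $x=g(o)$. The paths from $p$ and from $gp$ to $x$ both begin with $L$ turns in $D$, and their lengths differ by at most $r$. Suppose that $gp\neq p$, and consider the geodesic from $p$ to $gp$. If it follows the path from $p$ to $x$ for at least $n+1$ edges, its first $n$ turns lie in $D$. Otherwise the two paths to $x$ merge at a vertex within distance $n$ of $p$, and hence within distance $n+r<L$ of $gp$. In that case all turns of the geodesic lie in $D^2$. Either conclusion contradicts (S1) and Lemma~\ref{turns}. Thus $gp=p$.

Now $g$ maps the path from $p$ to $o$ onto the path from $p$ to $x$, so it fixes their common initial segment pointwise. This segment contains $t(o)$, $t(e)$ and $e$. In particular $gtg^{-1}(e)=t(e)$, so the element $t'$ of Lemma~\ref{mirror} equals $t$. For each endpoint $v$ of $o$ that lemma gives
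\[
tv=gtv=tgv.
\]
Hence $g$ fixes $o$, proving the claim.

\medskip
By Claim~1, $A'\cap B=A\cap B$, and $p\notin xA$ for all $x\in X$. In particular $p\in A'\setminus A$. If $p\in xA'$ with $x\in X$, it follows that $p\sim xkp$ for some $k\in U_\cN$. Claim~2 applied to $g=xk$ then gives $x=o$. Therefore
\[
m_{A'}(f)(p)=\sum_{x\in X}1_{xA'}(p)=1.\qedhere
\]
\end{proof}

\begin{proposition}\label{second}
There are $2^{\aleph_0}$ patterns $A$ for which $\Gamma_A^+$ is a simple Powers group.
\end{proposition}

\begin{proof}
We construct a sequence of stages, each extending the previous one, while maintaining a growing finite set $B\subseteq V$. Every extension leaves the pattern unchanged on the current $B$. To \emph{secure} a statement about the current pattern $A$ means to enlarge $B$ so that the statement holds for all patterns agreeing with $A$ on $B$. By Lemma~\ref{continuity} we can secure the value of $w_A\cdot(0,o)$, and hence any equality between words. We can also secure $m_A(f)\neq0$, since each value of $m_A(f)$ depends on finitely many values of $1_A$.

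Start with the stage of length $0$ and pattern $A_0$. The group $\Gamma_{A_0}'=\Gamma_{A_0}^+$ is non-abelian and simple, so $S\subseteq\Gamma_{A_0}''$. This inclusion is witnessed by finitely many equalities between words, which we secure. Then enumerate all words in $S\cup\{s\}$, and carry out the following steps for each word $w$ in turn.
\begin{itemize}
\item[(1)] Secure the value $(f,x)=w_A\cdot(0,o)$.
\item[(2)] If $f\neq0$, use Lemma~\ref{separate} to arrange that $m_A(f)\neq0$, and secure this.
\item[(3)] If $(f,x)\neq(0,o)$, then $w_A$ now acts non-trivially on $T$. By Proposition~\ref{normal} its normal closure contains $\Gamma_A''$, and thus $S$. Secure equalities expressing each element of $S$ as a product of conjugates of $w^{\pm1}$.
\item[(4)] Increase the length by Lemma~\ref{lengthen}.
\item[(5)] Lemma~\ref{separate}, applied to $\delta_o$, offers an extension whose pattern contains a new vertex $p$. Choose freely whether to accept it. In either case add $p$ to $B$.
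\end{itemize}

Each $N_k$ is eventually constant and of finite index. Let $\cN$ be the chain of these eventual values, and let $W$ and $A$ be the unions of the finite sets and of the patterns of all stages. The relation $\sim$ for $\cN$ is the increasing union of the relations for the stages, so $A$ is the union of the $\cN$-classes meeting $W$. The group $U_\cN$ lies in the corresponding group of every stage, so it preserves $W$, and therefore $A$. Thus $A$ is a pattern, and every secured statement holds for it. Different choices in (5) give different sets $A$.

Every vertex of $Y$ has the form $w_A\cdot(0,o)$, so $m_A$ is injective by (1) and (2). By (1) and (3), every non-trivial normal subgroup of $\Gamma_A$ contains $S$. Hence $\Gamma_A^+$ is simple by Lemma~\ref{simple}.

Finally, every $\cN$-class meets every half-tree $h$. Indeed, given $v\in V$, choose $z\in h$ such that $v$ and $V\setminus h$ lie in a single component of $T\setminus\{z\}$. Put $k=\operatorname{dist}(z,v)$ and take $1\neq t\in N_k(z)$. Then $t$ moves that component to a different one, so $v\sim tv\in h$. For $f\neq0$ the function $m_A(f)$ is non-zero and constant on classes, and so it vanishes on no half-tree. By Theorem~\ref{criterion}, $\Gamma_A^+$ is a Powers group.
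\end{proof}

\begin{theorem}\label{main}
The locally finite graph $Y^+$ is a Cayley graph of each of the following:
\begin{itemize}
\item[(i)] a subgroup of index two in $\Z_2\wr F$, which has infinite amenable radical;
\item[(ii)] a simple group that has the unique trace property but is not $C^*$-simple;
\item[(iii)] $2^{\aleph_0}$ pairwise non-isomorphic simple groups that are Powers groups, and hence $C^*$-simple.
\end{itemize}
In particular, among finitely generated simple groups with the unique trace property, $C^*$-simplicity is invariant neither under quasi-isometry nor under measure equivalence.
\end{theorem}

\begin{proof}
By Proposition~\ref{cayley} we may use any of the groups $\Gamma_A^+$. For (i) take $A=\emptyset$, and for (ii) take $A=A_0$ and apply Corollary~\ref{first}. A simple group containing $F$ has trivial amenable radical, and thus the unique trace property by \cite[Theorem~1.3]{bkko}.

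For (iii) we use Proposition~\ref{second}, and must count isomorphism classes. Suppose that an isomorphism $\Gamma_A\to\Gamma_{A'}$ fixes $S$ pointwise and sends $s_A$ to $s_{A'}$. It induces an automorphism $\psi$ of $Y$ that fixes every $(0,x)$ and preserves the set of edges that change a lamp. So $\psi$ permutes the sets $\{f\}\times E$, inducing an automorphism of the cube graph on $M$ that fixes $0$ and every $\delta_x$. Such an automorphism is trivial. Exactly one edge joins $\{f\}\times E$ to $\{f+\delta_x\}\times E$, so $\psi$ is trivial. Hence $s_A=s_{A'}$ and $A=A'$.

Now $\Gamma_A=\Gamma_A^+\rtimes\langle s\rangle$, where $s$ interchanges $d$ and $sds$ for each $d\in S$. Therefore the abstract group $\Gamma_A^+$ together with the generating tuple $(d,sds)_{d\in S}$ determines $A$. A countable group has only countably many such tuples, and (iii) follows.

All these groups are cocompact lattices in the locally compact group $\operatorname{Aut}(Y^+)$, so they are measure equivalent as well as quasi-isometric.
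\end{proof}

\begin{remark}
The group in (ii) has no non-trivial $C^*$-simple quotient, so it is amenablish in the sense of \cite{io}. Thus an amenablish group can share a Cayley graph with a Powers group.
\end{remark}

\begin{remark}
The group $\Z_2\wr F$ is not finitely presented, and finite presentability is a quasi-isometry invariant. Hence none of the groups above is finitely presented, and examples of that kind would require a different graph.
\end{remark}

\appendix

\section{Turns between equivalent vertices}\label{app}

\begin{proof}[Proof of Lemma~\ref{turns}]
The set of moves is $F$-invariant, and moves preserve types. By symmetry we may therefore assume that $v=v_0$, so that $v'$ has type $0$. Superscripts on $Q$ are read modulo $2$.

Let $\Omega$ be the set of finite sequences $(y_1,\dots,y_k)$, $k\geq0$, with $1\neq y_i\in Q/N_i$. A sequence $\omega$ of length $i-1$, together with its extensions by one term, forms a \emph{block of level $i$}. We identify this block with $Q/N_i$, letting $\omega$ correspond to $1$. The blocks of odd level partition $\Omega$, and those of even level partition $\Omega\setminus\{\emptyset\}$. Let $Q^i$ act by right translation on every block of level $i$, for all $i\geq1$, and let $Q^0$ fix $\emptyset$. This defines a right action of $F=Q^0*Q^1$ on $\Omega$. Let $P\supseteq Q^0$ be the stabilizer of $\emptyset$.

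A vertex $z$ at distance $k\geq1$ from $v_0$ can be written as
\[
z=xQ^k,\qquad x=x_0x_1\cdots x_{k-1},\qquad x_i\in Q^i,
\]
where $x_1,\dots,x_{k-1}$ are the turns of the geodesic from $v_0$ to $z$. The sequence $\emptyset\cdot x$ has length at most $k-1$. So either it is fixed by $Q^k$, or it lies in a block of level $j\leq k$ with $j\equiv k$ modulo $2$. Since $N_k\subseteq N_j$, it is fixed in both cases by the copy of $N_k$ in $Q^k$. This means that $N_k(z)\subseteq P$.

Consequently every move starting at $v_0$ ends in $Pv_0$. By invariance, the same holds for every move starting in $Pv_0$. Hence the class of $v_0$ is contained in $Pv_0$.

Now write $v'=xQ^0$ in the above form. Since $v'\sim v_0$ and $Q^0\subseteq P$, we have $x\in P$. If $x_i\notin N_i$ for all $1\leq i\leq k-1$, then
\[
\emptyset\cdot x=(x_1N_1,\dots,x_{k-1}N_{k-1}).
\]
This sequence is non-empty because $k\geq2$, a contradiction.
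\end{proof}

\end{document}
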